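# A short proof of Pande's theorem on the Frobenius alpha-invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pande proved that the Frobenius alpha-invariant of a globally $F$-regular log Fano pair is at most $1/2$, that it bounds the $F$-signature from both sides, and that it equals Tian's invariant for toric Fano varieties. We deduce all these statements from one linear form on the ring $\bigoplus_n H^0(X,\lfloor -n(K_X+\Delta)\rfloor)$. The proof is the same for every boundary, Cartier index and characteristic, and needs no perturbation or degeneration argument.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p>0$, and let $q=p^e$ with $e\ge1$. Let $X$ be a normal projective variety over $k$ of dimension $d\geq1$, and let $\Delta\ge0$ be a $\mathbb Q$-divisor.

We replace $k$ by the perfect field $H^0(X,\mathcal O_X)$. This does not affect Frobenius splittings, and it changes nothing when $X$ is geometrically connected. Divisorial sheaves are regarded as subsheaves of $k(X)$. For a $\mathbb Q$-divisor $B$ we write
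$$H^0(B)=H^0(X,\mathcal O_X(\lfloor B\rfloor))=\{f\in k(X)^\times:\operatorname{div}f+B\ge0\}\cup\{0\}.$$

### The invariants

A *$q$-map* is an additive map $\varphi:k(X)\to k(X)$ with $\varphi(a^qf)=a\varphi(f)$ for all $a,f\in k(X)$. For an integral divisor $B$, the homomorphisms $F^e_*\mathcal O_X(B)\to\mathcal O_X$ are the $q$-maps carrying $\mathcal O_X(B)$ into $\mathcal O_X$.

Call an effective $\mathbb Q$-divisor $B$ *$q$-split* if some $q$-map with $\varphi(1)=1$ carries $\mathcal O_X(\lceil B\rceil)$ into $\mathcal O_X$. This property passes to smaller effective divisors. A pair $(X,\Gamma)$ is globally sharply $F$-split, or *split* for short, if $(q-1)\Gamma$ is $q$-split for some $q$. Globally $F$-regular pairs are split by definition.

If $(X,\Delta)$ is split and $A$ is an ample $\mathbb Q$-Cartier $\mathbb Q$-divisor, put
$$\alpha_F(X,\Delta;A)=\sup\{t\in\mathbb Q_{\ge0}:(X,\Delta+tD)\text{ is split for every effective }D\sim_{\mathbb Q}A\}.$$

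For an ample Cartier divisor $L$, let $S=\bigoplus_{m\ge0}H^0(mL)$. For an effective integral divisor $B$, let $S(B)=\bigoplus_{m\in\mathbb Z}H^0(B+mL)$ be the module of the cone over $B$. Its splitting ideal is
$$I_e(B)=\{f\in S:\varphi(f)\in S_{>0}\text{ for all }\varphi\in\operatorname{Hom}_S(F^e_*S(B),S)\}.$$

Suppose now that $A=-(K_X+\Delta)$ is $\mathbb Q$-Cartier and ample. Choose $r\ge1$ such that $L=rA$ is Cartier, and put
$$\alpha=\alpha_F(X,\Delta;A),\qquad V=(A^d),\qquad s=r\lim_{e\to\infty}\frac{\dim_k S/I_e(\lceil(q-1)\Delta\rceil)}{q^{d+1}}.$$
The limit is the $F$-signature of the cone over $(X,\Delta)$ at its vertex, and it exists by [BST, Theorem 3.11]. The number $s$ is Pande's $F$-signature of $(X,\Delta)$.

**Theorem** (Pande). *Let $(X,\Delta)$ be a globally $F$-regular log Fano pair of dimension $d\ge1$ over a perfect field.*

1. *We have $\alpha\le1/2$.*
2. *If $X$ is geometrically connected, then*
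$$\frac{2V}{(d+1)!}\,\alpha^{d+1}\ \le\ s\ \le\ \frac{2V}{(d+1)!}\left(\left(\tfrac12\right)^{d+1}-\left(\tfrac12-\alpha\right)^{d+1}\right).$$
3. *If $X$ is geometrically connected, then $s\le \dfrac{V}{2^d(d+1)!}$, with equality if and only if $\alpha=1/2$.*
4. *If $X$ is toric and $\Delta=0$, then $\alpha$ equals Tian's invariant $\alpha(X_{\mathbb C})$ of the complex toric variety with the same fan.*

This is [P, Theorem 1.3] in the stronger form given by Theorems 5.5, 5.6, 5.15 and Corollary 5.8 there. Numbering refers to the version of [P] that treats pairs.

### Previous work

Sannai and Watanabe [SW] proved the inequality in (3) for graded Gorenstein rings, using a symmetry about the middle degree. The full theorem is due to Pande, and I know of no other proof of it. Later work develops a local version of the invariant (Takagi–Yamaguchi [TY], Luo–Polstra [LuP]) and a version for big divisors (Lee–Pande [LP]).

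We keep two ideas from [P]. Frobenius duality exchanges low and high degrees, and the multiples of a single non-splitting section give an upper bound for $s$.

### What is new

The contribution is the proof, which is simpler in three places.

* **The symmetry is exact.** Duality does not preserve the multiples of the Cartier divisor $rA$ in general. Pande handles this with a rounding analysis, a perturbation estimate proved by restriction to hypersurfaces, and an asymptotic half-sum formula [P, proof of Theorem 5.5, Propositions 2.27 and 5.9]. We use the ring of the $\mathbb Q$-divisor $A$ itself. There the symmetry just says that a matrix and its transpose have the same rank.
* **The limit formula is proved directly.** One fixed section absorbs every rounding error. This replaces the case distinction on the denominators of $\Delta$, the continuity theorem in $\Delta$, and the monotonicity argument of [P, Theorems 3.8 and 4.3, Proposition 3.13].
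* **The toric case is read off from the same matrix.** We need no initial degeneration, no comparison of test ideals with multiplier ideals, no log canonical thresholds on cones, and no appeal to (1).

No result of [P] is used. Section 6 also recovers the other theorem in the introduction of [P].

## 2. Standard facts

**Hilbert polynomials.** Let $A$ be an ample $\mathbb Q$-Cartier $\mathbb Q$-divisor. Then $H^0(nA)=0$ for $n<0$, and
$$\dim_k H^0(nA)=\frac{(A^d)}{d!}\,n^d+O(n^{d-1})\qquad(n\to\infty).\tag{H}$$
To see this, choose $r$ with $rA$ Cartier and take the Hilbert polynomials of the finitely many rank-one sheaves $\mathcal O_X(\lfloor jA\rfloor)$, $0\le j<r$.

**Frobenius duality.** Choose a separating transcendence basis $x_1,\dots,x_d$ of $k(X)/k$, and take
$$K_X=\operatorname{div}\Big(\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}\Big).$$
Every $f\in k(X)$ is uniquely a sum $\sum f_u^qx^u$ over $u\in\{0,\dots,q-1\}^d$. The $q$-map $T_q(f)=f_0$ is the iterated Cartier operator, or trace of Frobenius. Duality ([BK, §1.3], [SS, §4.1]) states that, for an integral divisor $B$, the homomorphisms $F^e_*\mathcal O_X(B)\to\mathcal O_X$ are exactly the maps
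$$f\mapsto T_q(gf),\qquad g\in H^0((1-q)K_X-B).$$

If $B\ge0$, the value $T_q(g)$ of such a map at $1$ lies in $H^0(X,\mathcal O_X)=k$. If it is nonzero, it can be rescaled to $1$. Applying this to $\lceil B\rceil$ gives the criterion of Mehta and Ramanathan [MR] in the following form. For every effective $\mathbb Q$-divisor $B$,
$$T_q\big(H^0((1-q)K_X-B)\big)=\begin{cases}k&\text{if $B$ is $q$-split,}\\0&\text{otherwise.}\end{cases}\tag{D}$$

**Cones.** We use the usual dictionary between $X$ and its cone, which goes back to Smith [Sm]. We include the proof.

**Lemma 1.** *The ideal $I_e(B)$ is homogeneous. A nonzero $f\in S_m$ lies outside it if and only if $B+\operatorname{div}f+mL$ is $q$-split.*

*Proof.* Every homomorphism $F^e_*S(B)\to S$ is a finite sum of homogeneous ones, so $I_e(B)$ is homogeneous. For the same reason, $f\in S_m$ lies outside $I_e(B)$ exactly when some $S$-linear map
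$$\bigoplus_{n\in\mathbb Z}H^0(B+(m+qn)L)\longrightarrow\bigoplus_{n\in\mathbb Z}H^0(nL)$$
preserving the index $n$ sends $f$ to $1$. By the projection formula, the two sides are the section modules of $F^e_*\mathcal O_X(B+mL)$ and $\mathcal O_X$. By Serre's correspondence, such maps are therefore the $q$-maps $\varphi$ carrying $\mathcal O_X(B+mL)$ into $\mathcal O_X$. Now replace $\varphi$ by $g\mapsto\varphi(fg)$. ∎

The case $f=1$ shows that a pair is split exactly when its cone is sharply $F$-pure. So $\alpha_F$ can equally be defined by $F$-pure thresholds on the cone, as in [P, §3].

## 3. The alpha-invariant as an initial degree

In this section $(X,\Delta)$ is split and $A$ is any ample $\mathbb Q$-Cartier $\mathbb Q$-divisor. Form Demazure's graded domain
$$R=\bigoplus_n R_n,\qquad R_n=H^0(nA).$$
A nonzero $f\in R_n$ has an effective $\mathbb Q$-divisor $D_f=\operatorname{div}f+nA$, and $D_{fg}=D_f+D_g$. Call $f$ *$q$-bad* if $(q-1)\Delta+D_f$ is not $q$-split. Let $\mu_q$ be the infimum of the degrees of the $q$-bad elements.

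The next lemma is a global form of an observation of Schwede [Sch, Proposition 3.5].

**Lemma 2.** *If $(X,\Gamma)$ is split, then $\lfloor(q-1)\Gamma\rfloor$ is $q$-split for every $q$.*

*Proof.* Let $\varphi$ be a $q_0$-map that splits $B=\lceil(q_0-1)\Gamma\rceil$. For every integral divisor $C$, it carries $\mathcal O_X(B+q_0C)$ into $\mathcal O_X(C)$. Indeed, this can be checked at codimension-one points, where $C$ is principal.

By induction, $\varphi^j$ splits $(1+q_0+\dots+q_0^{j-1})B$. This divisor is at least $(Q-1)\Gamma$, where $Q=q_0^j$. Take $j$ with $Q\ge q$. Since $(Q/q)(q-1)\Gamma\le(Q-1)\Gamma$, the $q$-map $f\mapsto\varphi^j(f^{Q/q})$ splits $\lfloor(q-1)\Gamma\rfloor$. ∎

**Proposition 3.** *We have $\lim_{q\to\infty}\mu_q/q=\alpha_F(X,\Delta;A)$.*

*Proof.* Write $a=\alpha_F(X,\Delta;A)$, allowing $a=\infty$ for now.

*Lower bound.* Let $Z$ be the reduced divisor supported on $\operatorname{Supp}\Delta\cup\operatorname{Supp}A$. As $A$ is ample, we can fix $b\ge1$ and $0\ne c\in R_b$ with $D_c\ge Z$.

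Suppose that $0\ne f\in R_n$ and $n+b<a(q-1)$. Put $\Gamma=\Delta+D_{cf}/(q-1)$. Since $D_{cf}\sim_{\mathbb Q}(n+b)A$, the definition of $a$ shows that $(X,\Gamma)$ is split. The coefficients of $(q-1)\Delta+D_f$ are integers outside $Z$, so
$$\lceil(q-1)\Delta+D_f\rceil\ \le\ (q-1)\Delta+D_f+Z\ \le\ (q-1)\Gamma.$$
The left side is integral, so it is $q$-split by Lemma 2. Thus $f$ is not $q$-bad, and $\mu_q\ge a(q-1)-b$.

*Upper bound.* Let $t>a$ be rational. Choose an effective $D\sim_{\mathbb Q}A$ such that $(X,\Delta+tD)$ is not split, and write $nD=D_f$ with $n\geq 1$ and $f\in R_n$. For $j=\lceil t(q-1)/n\rceil$ we have
$$(q-1)\Delta+D_{f^j}\ge(q-1)(\Delta+tD).$$
So $f^j$ is $q$-bad, and $\mu_q\le jn\le t(q-1)+n$ for every $q$. Let $q\to\infty$ and then $t\to a$. ∎

## 4. Proof of (1), (2) and (3)

Now take $A=-(K_X+\Delta)$, and put $N=q-1$. By (D) with $B=N\Delta$, the map $T_q$ sends $R_N$ into $k$. Hence
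$$\lambda:R_N\to k,\qquad\lambda(g)=T_q(g)^q,$$
is a $k$-linear form. Define a homogeneous ideal $J\subset R$, depending on $q$, by
$$J_n=\{f\in R_n:\lambda(fR_{N-n})=0\}.$$

**Lemma 4.** *A nonzero $f\in R_n$ is $q$-bad if and only if $f\in J_n$.*

*Proof.* For $B=N\Delta+D_f$ we have
$$(1-q)K_X-B=(N-n)A-\operatorname{div}f.$$
The space of sections of this divisor is $fR_{N-n}$. Apply (D). ∎

So $\mu_q$ is the least degree of a nonzero homogeneous element of $J$, and $\mu_q/N\to\alpha$ by Proposition 3. Put
$$H(n)=\dim_kR_n,\qquad h(n)=\dim_kR_n/J_n.$$
Then $h(n)$ is the rank of the bilinear form
$$R_n\times R_{N-n}\to k,\qquad(f,g)\mapsto\lambda(fg).$$
Transposing it gives
$$h(n)=h(N-n).\tag{S}$$

**Proof of (1).** Suppose $\alpha>1/2$. Choose $t$ with $1/2<t<\min(\alpha,1)$, and let $n=\lfloor tN\rfloor$. For large $q$ we have $n<\mu_q$, so
$$H(n)=h(n)=h(N-n)\le H(N-n).$$
Divide by $N^d$ and let $q\to\infty$. By (H) we get $t^d\le(1-t)^d$, a contradiction. ∎

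**Proof of (2).** We have $S_m=R_{rm}$. By Lemmas 1 and 4, the degree $m$ part of $I_e(\lceil N\Delta\rceil)$ is $J_{rm}$. Since $h(n)=0$ for $n>N$,
$$s=\lim_{q\to\infty}\ \frac rN\sum_{\substack{0\le n\le N\\ r\mid n}}\frac{h(n)}{N^d}.\tag{4.1}$$

Put $n^*=\min(n,N-n)$. The ring $R$ is a domain, and the ideal $J$ has a nonzero element of degree $\mu_q$ and none of smaller degree. Together with (S), this gives
$$h(n)=h(n^*)\le H(n^*)-H(n^*-\mu_q),\qquad\text{with equality if }n^*<\mu_q.\tag{4.2}$$

Write $t=n^*/N\in[0,\frac12]$ and $y_+=\max(y,0)$. By (H) and $\mu_q/N\to\alpha$,
$$\frac{H(n^*)-H(n^*-\mu_q)}{N^d}=\frac V{d!}\big(t^d-(t-\alpha)_+^d\big)+o(1),$$
uniformly for $0\le n\le N$.

The points $n/N$ in (4.1) run through $[0,1]$ with spacing $r/N$, so $t$ runs through $[0,\frac12]$ twice. For the upper bound, apply (4.2) to every term. For the lower bound, keep only the terms with $n^*<\mu_q$, where (4.2) is an equality. Both are Riemann sums, and since $\alpha\le\frac12$ they give
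$$\frac{2V}{d!}\int_0^{\alpha}t^d\,dt\ \le\ s\ \le\ \frac{2V}{d!}\int_0^{1/2}\big(t^d-(t-\alpha)_+^d\big)\,dt.$$
Evaluating the integrals proves (2). ∎

**Proof of (3).** If $\alpha=1/2$, both bounds in (2) equal $V/(2^d(d+1)!)$. If $\alpha<1/2$, the upper bound is strictly smaller than this number. ∎

## 5. Proof of (4)

Let $X$ be toric and $\Delta=0$. Let $v_i\in\mathbb Z^d$ be the primitive generators of the rays of the fan, and put
$$P=\{u\in\mathbb R^d:\langle u,v_i\rangle\ge-1\text{ for all }i\},\qquad w=\max_i\,\max_{u\in P}\,\langle u,v_i\rangle.$$
The standard formula for Tian's invariant of a complex toric $\mathbb Q$-Fano variety, also used in [P], is $\alpha(X_{\mathbb C})=1/(1+w)$ [BJ, Corollary 7.16]. We show that $\alpha=1/(1+w)$.

Take $x_1,\dots,x_d$ to be the coordinates of the torus. Then $A=-K_X$ is the sum of the invariant prime divisors. So $R_n$ has as a basis the monomials $x^u$ with $\langle u,v_i\rangle\ge-n$ for all $i$.

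By definition, $T_q(\sum c_ux^u)=\sum c_{qu}^{1/q}x^u$. On $R_N$ this is a constant, so $\lambda$ takes a Laurent polynomial to its constant term. It follows that $J_n$ is spanned by the monomials $x^u\in R_n$ with $x^{-u}\notin R_{N-n}$, that is, those with
$$\langle u,v_i\rangle>N-n\quad\text{for some }i.$$

If $nw\le N-n$, there are no such monomials. Conversely, $w$ is attained at a vertex $u_0$ of $P$, and $\ell u_0\in\mathbb Z^d$ for some integer $\ell\ge1$. If $\ell\mid n$ and $nw>N-n$, then $x^{nu_0}\in J_n$. Therefore
$$\frac N{1+w}<\mu_q\le\frac N{1+w}+\ell.$$
Proposition 3 gives $\alpha=1/(1+w)$. This completes the proof of the theorem. ∎

## 6. Two by-products

Neither of the following is needed above.

**The number $s$ does not depend on $r$.** Fix $j$ with $R_j\ne0$. Multiplication by a nonzero element of $R_j$ embeds $J_n$ in $J_{n+j}$. So for $|n|\le 2q$,
$$h(n+j)-h(n)\le H(n+j)-H(n)=O(q^{d-1}).$$
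By (S), the opposite difference has an upper bound of the same order. Every large $j$ is allowed, so using $j$ and $j+1$ gives $h(n+1)-h(n)=O(q^{d-1})$ uniformly in $n$. Hence (4.1) becomes $s=\lim q^{-d-1}\dim_kR/J$, which does not involve $r$.

**Arbitrary polarizations** ([P, Theorem 1.5]). Let $X$ be globally $F$-regular and $L$ an ample Cartier divisor. Put $a=\alpha_F(X,0;L)$ and $I_e=I_e(0)$. Apply Section 3 with $A=L$. By Lemma 1, $\mu_q$ is the least degree occurring in $I_e$. By Lemma 1 and (D), $(I_e)_m$ is the left kernel of the pairing
$$H^0(mL)\times H^0((1-q)K_X-mL)\to k,\qquad(f,g)\mapsto T_q(fg)^q.$$

* *Limit formula.* Let $m_e=\max\{m:(I_e)_m=0\}$, and choose $b$ with $S_m\ne0$ for all $m\ge b$. Since $S$ is a domain, $\mu_q-1\le m_e<\mu_q+b$. Thus $m_e/q\to a$.
* *Base change.* The pairing commutes with extension of perfect ground fields. So $\mu_q$, and hence $a$, is unchanged by such an extension.
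* *Positivity* (as in [P]). There is a constant $C$ such that the second space of the pairing vanishes for $m>Cq$. Hence
$$\dim_kS/I_e\le\sum_{m\le Cq}(\dim_k S_m-\dim_k S_{m-\mu_q})=O(\mu_q\,q^d).$$
The ring $S$ is strongly $F$-regular [Sm, Theorem 3.10], so its $F$-signature $\lim q^{-d-1}\dim_kS/I_e$ is positive [AL]. Therefore $a>0$.
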